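\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\pp}{\mathbf{p}}

\title{Resource-optimal variational quantum solver\\ for the travelling salesman problem\\ and its circuit implementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The travelling salesman problem is a standard benchmark for variational quantum algorithms. A recent proposal treats $N$ cities with $2\lceil\log_2N\rceil$ qubits and $O(N^2)$ two-qubit gates, but its cost function does not exclude subtours. Here, we give an exact variational formulation on $\lceil\log_2(N-1)\rceil+3$ qubits, ancillas included, with $O(N)$ gates and resets. The route is stored in the coherences of one register. Every trial state is a mixture of valid tours and every tour can be reached, so no penalty is needed. Among encodings in which the tour length is an expectation value, the number of qubits is optimal up to the three ancillas, and at this width the number of gates is optimal up to a constant factor. We also determine, up to logarithmic factors, the trade-off between register size and measurement variance.
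\end{abstract}

\section{Introduction}

In the Travelling Salesman Problem (TSP), one is given the distances between $N$ cities and looks for the shortest closed route through all of them. The problem is NP-hard~\cite{karp}, and it is widely used to compare Variational Quantum Algorithms (VQAs). Most VQAs write a tour as a bit string, which takes at least $\log_2(N-1)!$ qubits.

Baldazzi, Azzini and Pavesi~\cite{bap} instead read the route from the correlation matrix of two maximally entangled registers. They use $2\lceil\log_2N\rceil$ qubits and $O(N^2)$ two-qubit gates, and they demonstrate the method for four cities on a silicon photonic chip. Their trial states ensure that each city is entered and left once. Subtours are left to an exponentially long penalty term which, as we show below, takes the same value on tours and on unions of subtours.

In this work, we halve the number of qubits, make the number of gates linear in $N$, and satisfy all the subtour constraints by construction (Theorem~\ref{thm:main}). We then prove matching lower bounds (Theorem~\ref{thm:lower}). The new circuit uses qubit resets, and we show that no unitary circuit can be as narrow. The smaller register also needs more measurements, and we show that this price is unavoidable. A two-register variant keeps the width and the simple readout of Ref.~\cite{bap}, while being exact and of linear size.

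Section~\ref{sec:class} sets up the classical problem, and Section~\ref{sec:lit} reviews earlier quantum approaches. The algorithm is described in Section~\ref{sec:alg} and its circuits in Section~\ref{sec:circ}. Section~\ref{sec:bounds} states the lower bounds, and Section~\ref{sec:disc} compares the methods and discusses the limitations. The longer proofs are in Appendices~\ref{app:net}--\ref{app:lower}.

\section{Classical formulation for TSP}
\label{sec:class}

We label the $N\ge4$ cities $0,\dots,N-1$ and rescale the distances so that $D_{ij}\in[0,1]$. The matrix $D$ need not be symmetric. A route is described by its adjacency matrix, with $x_{ij}=1$ if it goes directly from $i$ to $j$ and $x_{ij}=0$ otherwise. It is a tour exactly when~\cite{dfj}
\begin{equation}
x_{ii}=0,\qquad \sum_i x_{ij}=\sum_j x_{ij}=1,\qquad
\sum_{i\in S}\sum_{j\notin S}x_{ij}\ge1\quad\text{for }0<|S|<N.
\label{eq:constraints}
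\end{equation}
The last family of constraints eliminates subtours.

Put $M=N-1$ and $n=\lceil\log_2M\rceil$, and start every tour from city $M$. Tours then correspond bijectively to permutations $\sigma$ of $\{0,\dots,M-1\}$, through $M\to\sigma(0)\to\dots\to\sigma(M-1)\to M$. The row and column sums determine the edges at city $M$. As in the savings method~\cite{cw}, the length is therefore
\begin{equation}
L(\sigma)=\sum_{i\ne j}D_{ij}x_{ij}(\sigma)
=\kappa+\sum_{\substack{i,j<M\\ i\ne j}}\tilde D_{ij}\,x_{ij}(\sigma),
\label{eq:length}
\end{equation}
where $\tilde D_{ij}=D_{ij}-D_{iM}-D_{Mj}\in[-2,1]$ and $\kappa=\sum_{i<M}(D_{iM}+D_{Mi})$. We call its minimum $L_{\rm opt}$.

We generate permutations with a Bene\v{s} network~\cite{benes,waksman,cm}. Write the labels with $n$ bits. A \emph{switch} along bit $\ell$ is a pair of labels, both smaller than $M$, that differ only in that bit. It either exchanges them (on) or leaves them alone (off). A \emph{layer} consists of all the switches along one bit. The network has $2n-1$ layers, along the bits $0,1,\dots,n-1,\dots,1,0$, and $m\le(2n-1)M/2$ switches in total. The following classical fact is proved in Appendix~\ref{app:net} in the form we need.

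\begin{lemma}
\label{lem:benes}
Every permutation of $\{0,\dots,M-1\}$ is produced by some setting of the switches.
\end{lemma}

\section{Quantum approaches to TSP}
\label{sec:lit}

The quadratic unconstrained binary optimization (QUBO) formulation uses $O(N^2)$ qubits~\cite{lucas}, and binary city labels reduce this to $O(N\log N)$~\cite{glos}. At the latter width, Schwiering et al.~\cite{schw} build circuits with $O(N\log N)$ parameters that reach every tour and nothing else. Lin et al.~\cite{lin} give a related ansatz based on register swaps.

Narrower circuits are known with weaker guarantees. Mariella and Simonetto~\cite{ms} permute an adjacency matrix held in $O(\log N)$ qubits. The algorithm of Mermoud et al.~\cite{quper} measures a doubly-stochastic matrix and projects it onto a permutation; its ansatz needs at least of order $\sqrt{N\log N}$ ancillas to span all permutations. Other compressed schemes combine several expectation values nonlinearly~\cite{tan,pce,lin}, or place the cities on one Bloch sphere~\cite{goswami}. Hadfield~\cite{hadfield} discusses how compression moves cost from qubits to measurements.

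The closest work is Ref.~\cite{bap}. Its correlation matrix $X$ is doubly stochastic, and its cost function is
\begin{equation}
\sum_{i,j}D_{ij}X_{ij}-A_{\rm sub}\sum_{0<|S|<N}\ \sum_{i\in S}\sum_{j\notin S}X_{ij}
=\sum_{i,j}D_{ij}X_{ij}-A_{\rm sub}\,2^{N-2}\,(N-\Tr X).
\label{eq:flaw}
\end{equation}
The equality holds because, for $i\ne j$, exactly $2^{N-2}$ subsets contain $i$ and not $j$. The penalty thus sees only the diagonal of $X$. For example, take four cities with $D_{01}=D_{10}=D_{23}=D_{32}=0$ and all other distances equal to $1$. The subtours $0\leftrightarrow1$ and $2\leftrightarrow3$ cost at least $2$ less than every tour, whatever $A_{\rm sub}$ and the $D_{ii}$ are. Ref.~\cite{bap} also suggests activating individual subsets $S$. This can repair particular instances, but each round still minimizes a linear function over doubly-stochastic matrices, which is an assignment problem. We therefore build the constraints into the trial states.

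\section{New variational quantum algorithm to solve TSP}
\label{sec:alg}

We take one register of $n$ qubits. With $\omega=e^{\ii\pi/4}$, we assign to the edge $i\to j$ and to the tour $\sigma$ the states
\begin{equation}
\ket{e_{ij}}=\frac{\ket i+\omega\ket j}{\sqrt2},\qquad
\rho_\sigma=\frac1{M-1}\sum_{t=0}^{M-2}\proj{e_{\sigma(t)\sigma(t+1)}}.
\label{eq:tourstate}
\end{equation}
Mixtures of edge states were used to represent undirected graphs in Ref.~\cite{bgs}. The phase $\omega$ records the direction, as in Hermitian adjacency matrices~\cite{gm}. For distinct $i,j<M$, define
\begin{equation}
\hat X_{ij}=(M-1)\big(\omega\ket j\bra i+\bar\omega\ket i\bra j\big).
\end{equation}
The expectation of $\hat X_{ij}$ is $M-1$ on $\ket{e_{ij}}$. It is $(M-1)\operatorname{Re}\omega^2=0$ on $\ket{e_{ji}}$, and it vanishes on all other edge states. By Eq.~\eqref{eq:length},
\begin{equation}
\Tr[\rho_\sigma\hat X_{ij}]=x_{ij}(\sigma),\qquad
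\Tr[\rho_\sigma H]=L(\sigma),\qquad
H=\kappa\mathbf 1+\sum_{i\ne j}\tilde D_{ij}\hat X_{ij}.
\label{eq:readout}
\end{equation}
The same identities hold for a \emph{two-register variant}, in which $\ket{e_{ij}}$ is replaced by $\ket i\otimes\ket j$ and $\hat X_{ij}$ by $(M-1)\proj{i,j}$. These are the departure and arrival registers of Ref.~\cite{bap}.

Now let switch $k$ be on with probability $p_k$, independently of the others, and let $\lambda_\sigma(\pp)$ be the probability that the network produces $\sigma$. Switching networks have been used before to relax permutation problems~\cite{lw}, and Macready and Dahl used sampled switches (see Ref.~\cite{friedl}). Permuting the basis labels by $\sigma$ maps $\rho_{\rm id}$ to $\rho_\sigma$. Hence the random network turns $\rho_{\rm id}$ into the trial state
\begin{equation}
\rho(\pp)=\sum_\sigma\lambda_\sigma(\pp)\,\rho_\sigma,
\qquad\text{with cost}\qquad
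C=\Tr[\rho(\pp)H]=\sum_\sigma\lambda_\sigma(\pp)L(\sigma)\ge L_{\rm opt}.
\label{eq:trial}
\end{equation}
The quantum route adjacency matrix $X_{ij}=\Tr[\rho(\pp)\hat X_{ij}]$, completed at city $M$ by the row and column sums, is a convex combination of tours. It therefore satisfies all the constraints~\eqref{eq:constraints}. Our main result is that such states can be prepared without storing the switch settings.

\begin{theorem}
\label{thm:main}
For every $N\ge4$ there is a circuit on $\lceil\log_2(N-1)\rceil+3$ qubits, made of $O(N)$ CNOT gates, one-qubit gates and one-qubit resets. It does not depend on $D$, and its variable angles are linear functions of $O(N)$ real parameters $\al$. It has the following properties.
\begin{enumerate}
\item[(i)] For every $\al$, it prepares $\rho(\pp)$ for some $\pp=\pp(\al)\in[0,1]^m$.
\item[(ii)] Every $\rho_\sigma$ is prepared by some $\al$. Hence $\min_{\al}C(\al)=L_{\rm opt}$.
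\item[(iii)] From any $\al$, a tour of length at most $C(\al)$ can be computed with polynomially many arithmetic operations.
\end{enumerate}
The same holds for the two-register variant on $2\lceil\log_2(N-1)\rceil+3$ qubits.
\end{theorem}

The circuit is constructed in Section~\ref{sec:circ} and Appendix~\ref{app:linear}. The construction gives (i) and reaches every $\pp\in\{0,1\}^m$, so (ii) follows from Lemma~\ref{lem:benes}.

For (iii) we use the method of conditional expectations. The vector $\pp(\al)$ and the cost at any $\pp$ can be computed from matrices of polynomial size. By Eq.~\eqref{eq:trial}, the cost is affine in each $p_k$, so moving $p_k$ to the better of $0$ and $1$ does not increase it. After one pass over the switches we hold a single tour, of length at most $C(\al)$. No tomography is required.

\section{Circuit implementation}
\label{sec:circ}

The state $\rho_{\rm id}$ is prepared with $O(N)$ gates in Appendix~\ref{app:net}. It remains to implement the layers. We use two standard facts.
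\begin{itemize}
\item A rotation about the $y$ or $z$ axis whose angle is an arbitrary function of $r$ control qubits, called a multiplexed rotation, takes $2^r$ CNOTs and $2^r$ rotations. The angles of the latter are linear in the prescribed ones~\cite{mott}.
\item A NOT with $r$ controls takes $O(r)$ gates, given one borrowed qubit, which is returned unchanged~\cite{barenco}.
\end{itemize}

\paragraph{A layer as a filter.}
Conjugate a layer along bit $\ell$ by a Hadamard gate on qubit $\ell$. A switch that is on then becomes a sign flip of its upper label, the one whose bit $\ell$ equals $1$. The layer therefore multiplies the basis states by independent random signs. The sign of $\ket i$ has mean $c_i=1-2p_k$ if $i$ is the upper label of switch $k$, and $c_i=1$ otherwise. Averaging over the signs multiplies $\rho_{ij}$ by $c_ic_j$ for $i\ne j$ and leaves the diagonal unchanged. This is the channel
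\begin{equation}
\mathcal F_c(\rho)=K\rho K+\sum_i(1-c_i^2)\,\rho_{ii}\proj i,\qquad K=\sum_ic_i\proj i.
\label{eq:filter}
\end{equation}
So the many independent switches of a layer amount to one filter $K$, followed by complete dephasing when the filter fails.

\paragraph{A simple circuit.}
Take two ancillas $\mathsf F$ and $\mathsf S$, both in $\ket0$. A multiplexed rotation performs
\[
\ket i\ket0_{\mathsf F}\mapsto\ket i\big(\cos\phi_i\ket0+\sin\phi_i\ket1\big)_{\mathsf F},
\]
where $\phi_i$ is a free parameter if $i$ is an upper label and $\phi_i=0$ otherwise. Then, for each register qubit, apply a Toffoli gate from that qubit and $\mathsf F$ onto $\mathsf S$, and reset $\mathsf S$. Finally, reset $\mathsf F$.

The branch $\mathsf F=0$ gives the first term of Eq.~\eqref{eq:filter}, with $c_i=\cos\phi_i$. The branch $\mathsf F=1$ is fully dephased and gives the second. Thus each switch has probability $\sin^2(\phi_i/2)$, and every $\pp\in[0,1]^m$ is reached. A layer takes $2^n+6n$ CNOTs, so the whole circuit has $n+2$ qubits and $O(N\log N)$ gates. For $N=1025$ this means $12$ qubits and $19\times1084=20\,596$ CNOTs in the layers.

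\paragraph{The linear circuit.}
The simple circuit spends one angle per switch. In Appendix~\ref{app:linear} we store $\Theta(n)$ switch settings per angle and recover them exactly by phase estimation. With one more ancilla, a layer then takes $O(2^n/n)$ gates. It is still a channel of the form~\eqref{eq:filter} for all values of the parameters. The $2n-1$ layers take $O(2^n)=O(N)$ gates, as Theorem~\ref{thm:main} requires. Appendix~\ref{app:net} extends both circuits to two registers.

\paragraph{Measurement.}
Suppose that $C$ is wanted with root-mean-square error $\varepsilon N$. With two registers, a computational-basis outcome $(i,j)$ gives the unbiased estimate $\kappa+(M-1)\tilde D_{ij}$. Its variance is $O(N^2)$, so $O(1/\varepsilon^2)$ shots suffice.

With one register, each entry of $H-\kappa\mathbf1$ has modulus at most $\sqrt8N$. Each column then has squared norm at most $8N^3$, and $\|(H-\kappa\mathbf1)\ket{e_{ij}}\|^2\le16N^3$. Every trial state is a mixture of edge states, so
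\begin{equation}
\operatorname{Var}H\le16N^3.
\label{eq:var}
\end{equation}
Measuring in the eigenbasis of $H$ thus takes $O(N/\varepsilon^2)$ shots, with $O(N^2)$ gates for the change of basis.

A shorter readout uses the bases $(\ket i\pm\zeta\ket{i\oplus a})/\sqrt2$, with $a\ne0$ and $\zeta\in\{1,\ii\}$. Each needs at most $n-1$ CNOTs~\cite{kondo}. The operator $H-\kappa\mathbf1$ is a sum of $O(N)$ terms of norm $O(N)$, each diagonal in one of these bases. Measuring a random term gives variance $O(N^4)$. This takes $O(N^2/\varepsilon^2)$ shots and keeps the total number of gates per shot at $O(N)$.

\section{Optimality of the resources}
\label{sec:bounds}

An \emph{exact encoding of dimension $d$} consists of one state $\rho_\sigma$ on $\mathbb C^d$ for each tour, independent of $D$, and one observable $H(D)$ for each distance matrix, such that
\[
\Tr[\rho_\sigma H(D)]=L(\sigma)\qquad\text{for all $\sigma$ and $D$}.
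\]
The dependence of $H(D)$ on $D$ is arbitrary. The \emph{variance} of the encoding is the supremum $\mathcal V$ of $\operatorname{Var}_{\rho_\sigma}H(D)$ over $\sigma$ and $D$. The definition covers the QUBO and binary encodings, the route-length term of Ref.~\cite{bap}, and both of our variants.

\begin{theorem}
\label{thm:lower}
Exact encodings obey the following bounds.
\begin{enumerate}
\item[(a)] The dimension is at least $N-1$. If the observables $H(D)$ commute, it is at least $(N-1)(N-2)$.
\item[(b)] If all the $\rho_\sigma$ are pure, then $d\ge N^{3/2}/7-N$.
\item[(c)] Suppose that each $\rho_\sigma$ is prepared on a fixed subset of $q$ qubits, all initially in $\ket0$, by at most $g$ two-qubit channels and any number of one-qubit channels. Then $g+q=\Omega(N)$, even if the layout depends on $\sigma$.
\item[(d)] For $N-1\le d\le N^2$, the smallest variance in dimension $d$ is $O(N^4/d)$ and $\Omega\big(N^4/(d\log^2N)\big)$.
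\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Our two variants are supported on exactly $N-1$ and $(N-1)(N-2)$ basis states, so both bounds in (a) are attained. In particular, no scheme with a single measurement basis can go much below $2\log_2N$ qubits.

By (b), a unitary circuit needs at least $\frac32\log_2N-O(1)$ qubits, ancillas included. A non-unitary ingredient such as the reset is therefore necessary in Theorem~\ref{thm:main}. By (c), $\Omega(N)$ two-qubit gates are needed whenever $q=o(N)$. By (d), each qubit removed below $2\log_2N$ doubles the variance, up to an overall factor $O(\log^2N)$. The bound~\eqref{eq:var} is optimal up to that factor.

\section{Discussion}
\label{sec:disc}

We have given a variational formulation of the TSP whose trial states are mixtures of tours, whose minimum is the optimal length, and whose width and size meet the lower bounds at the same time. Table~\ref{tab:comp} compares it with earlier methods.

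\begin{table}[ht]
\centering\scriptsize
\begin{tabular}{lccccc}
\toprule
 & QUBO & Feasible ansatz & Entangled registers & One register & Two registers\\
\midrule
References & \cite{lucas} & \cite{schw} & \cite{bap} & This work & This work\\
Qubits & $O(N^2)$ & $O(N\log N)$ & $2\lceil\log_2N\rceil$ & $n+3$ & $2n+3$\\
Two-qubit gates & $O(N^3)$ & $O(N\log N)$ blocks & $O(N^2)$ & $O(N)$ & $O(N)$\\
Penalty terms & yes & no & yes & no & no\\
Minimum is a tour & yes & yes & not always & yes & yes\\
\bottomrule
\end{tabular}
\caption{\textbf{Variational formulations of the $N$-city TSP.} Here $n=\lceil\log_2(N-1)\rceil$. A block is a parametrized multi-qubit operation. The entry ``not always'' refers to the cost function~\eqref{eq:flaw}.}
\label{tab:comp}
\end{table}

These results concern resources, and they do not give a computational speed-up. Like any polynomial-size circuit on $O(\log N)$ qubits, including that of Ref.~\cite{bap}, ours can be simulated classically in polynomial time. Finding the global minimum remains NP-hard, and we give no guarantee that a local optimizer reaches it.

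The linear circuit is an asymptotic result. We have not optimized its constants, and it replaces the simple circuit only for $n\ge176$. At practical sizes one should use the simple circuit, which has the same exactness and rounding guarantees with $n+2$ qubits and $O(N\log N)$ gates. All gates are assumed ideal, and no experiment or simulation is reported.

Finally, Theorem~\ref{thm:lower} does not apply to costs that are nonlinear in the state, or to trial states that depend on $D$. We leave open whether a unitary circuit of polynomial size, without penalties, can attain the width allowed by part (b).

\appendix

\section{Properties of the network and of the trial states}
\label{app:net}

\paragraph{Proof of Lemma~\ref{lem:benes}.}
We prove the claim for all $M\le2^n$ by induction on $n$. The case $n=1$ is immediate. Given $\sigma$, join two labels $t,t'$ by an input edge if they form a switch along bit $0$, and by an output edge if $\sigma(t),\sigma(t')$ do.

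The resulting multigraph is a union of two matchings. For even $M$, it consists of even cycles. For odd $M$, there is also one path from $M-1$, which has no input edge, to $\sigma^{-1}(M-1)$, which has no output edge. The edges of this path alternate, so its length is even, possibly zero. Hence there is a proper colouring with colours $0$ and $1$ in which, for odd $M$, both ends of the path have colour $0$.

Set the first layer so that bit $0$ of each $t$ becomes the colour of $t$. Set the last layer so that it delivers $\sigma(t)$ from the label that agrees with $\sigma(t)$ outside bit $0$ and has bit $0$ equal to the colour of $t$. Both settings exist because the colouring is proper and, for odd $M$, the unpaired label $M-1$ is even.

It remains to permute the even labels among themselves and the odd labels among themselves. The middle layers form two independent networks of the same kind on these $\lceil M/2\rceil$ and $\lfloor M/2\rfloor$ labels, so the induction hypothesis applies. \qed

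\paragraph{The initial state.}
Prepare the uniform superposition of $\ket0,\dots,\ket{M-2}$ with $O(2^n)$ gates~\cite{mott}. Dephase each qubit by copying it to $\mathsf S$ and resetting $\mathsf S$. The register now holds a uniformly random $t$.

Swap its lowest bit into $\mathsf F$, and prepare the emptied qubit in $(\ket0+\omega\ket1)/\sqrt2$. Add the value of $\mathsf F$ to the register, using $n$ multi-controlled NOTs, and reset $\mathsf F$. This maps $\ket t$ to $\ket{e_{t,t+1}}$ and gives $\rho_{\rm id}$. For two registers, copy $t$ to the second register and add $1$ instead.

\paragraph{Layers on two registers.}
The two-register state is diagonal and describes a random pair of distinct labels $i,j<M$. Apply the one-register layer to each register in turn, with the same parameters and the same ancillas. If $i$ and $j$ do not form a switch, they move independently, as they should.

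They form a switch exactly when they agree outside bit $\ell$, and the layer does not affect this condition. In that case the first label moves correctly and the second must take the other place. We therefore compute the condition into $\mathsf F$. Controlled on $\mathsf F$, we reset bit $\ell$ of the second register and set it to the complement of bit $\ell$ of the first. Then we reset $\mathsf F$. A controlled reset is a controlled swap with $\mathsf S$ followed by a reset of $\mathsf S$. The correction takes $O(n)$ gates.

\section{VQA setting with a linear number of gates}
\label{app:linear}

\subsection{Storing many bits per angle}

Phase estimation~\cite{cleve} recovers $b$ bits of a phase from about $2^b$ uses of it. We choose the angles so that each stored phase can be reconstructed from $2^b$ disjoint groups of gates. A single pass through the gates then supplies all the uses. Disjoint recovery sets are the idea behind codes for private information retrieval~\cite{fvy} and mass production theorems~\cite{kret}.

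\begin{lemma}
\label{lem:lookup}
For $b\ge4$ there is a unitary circuit $V(\theta)$ with $2^{42b}$ parameters and $O(2^{42b})$ gates. It acts on $42b-2$ address qubits and $b+1$ work qubits, and it borrows one further qubit. For every $\theta$ it has the form $\sum_a\proj a\otimes V_a(\theta)$. For every table $f:\{0,1\}^{42b-2}\to\{0,\dots,2^b-1\}$ there is a $\theta$ such that $V_a(\theta)\ket{0}=\pm\ket{f(a)}\ket0$ for all $a$.
\end{lemma}

\begin{proof}
\emph{Recovery sets.} Let $W$ be the set of $w\in\mathbb F_2^{20b}$ with Hamming weight $8b\le|w|\le10b$. By symmetry and Hoeffding's inequality, $W$ has density at least $\frac12-e^{-2b/5}>\frac14$. We can thus write an address as $a=(w,v)$, where the first $20b-2$ bits label distinct elements $w\in W$ and $v$ has $22b$ bits. Put $f(w,v)=0$ for the unused $w\in W$.

There is a binary linear code of length $8b$ and dimension $b$ whose nonzero words have weight greater than $2b$. Indeed, a ball of radius $2b$ has at most $2^{8b\,h_2(1/4)}<2^{7b}$ points, where $h_2$ is the binary entropy. While the dimension is below $b$, some vector lies outside all the balls around the codewords and can be adjoined.

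For $w\in W$, let $\mathcal C_w$ be a copy of this code on $8b$ of the positions where $w$ equals $1$. A nonzero $\gamma\in\mathcal C_w$ satisfies $|w\oplus\gamma|=|w|-|\gamma|<8b$. Hence
\[
w'\in W\quad\text{and}\quad w\oplus w'\in\mathcal C_w\quad\Longrightarrow\quad w'=w.
\]
Number the $2^b$ cosets of $\mathcal C_w^\perp$ from $0$ to $2^b-1$, and let $s_w(z)$ be the number of the coset containing $z\in\mathbb F_2^{20b}$. Write $\chi_w(z)=(-1)^{w\cdot z}$. The sum of $\chi_u$ over a coset vanishes unless $u\in\mathcal C_w$. Therefore, for $w,w'\in W$ and every $s$,
\begin{equation}
\sum_{z:\,s_w(z)=s}\chi_w(z)\chi_{w'}(z)=2^{19b}\,\delta_{ww'}.
\label{eq:orth}
\end{equation}

\emph{The circuit.} The work qubits are a $b$-qubit register $y$ and a sign qubit. Define $\eta_z(w,y)\in\{0,1\}$ by
\[
(-1)^{\eta_z(w,y)}=\begin{cases}\chi_w(z)&\text{if }s_w(z)<y,\\ -\chi_w(z)&\text{otherwise.}\end{cases}
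\]
Apply Hadamard gates to $y$. Then, for each $z$, add $\eta_z(w,y)$ modulo $2$ to the sign qubit, apply the multiplexed rotation $\sum_v\proj v\otimes e^{\ii\theta_{z,v}Z}$ to it, and add $\eta_z(w,y)$ again. Finish with the inverse Fourier transform on $y$. This circuit does not change the address.

Each $\eta_z$ is a function of fewer than $21b$ bits. Its truth table gives a circuit of at most $2^{21b}$ multi-controlled NOTs, hence of $O(b\,2^{21b})$ gates. Each multiplexed rotation takes $O(2^{22b})$ gates. There are $2^{20b}$ values of $z$, so the total is $O(2^{42b})$.

\emph{The angles.} Choose
\[
\theta_{z,v}=\frac{\pi}{2^{20b}}\sum_{w'\in W}f(w',v)\,\chi_{w'}(z).
\]
By Eq.~\eqref{eq:orth}, the sum of $\chi_w(z)\theta_{z,v}$ over any one coset is $\pi f(a)/2^b$. For a given $y$, there are $y$ cosets that enter with a plus sign and $2^b-y$ with a minus sign. The state $\ket y$ thus acquires the phase
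\[
(2y-2^b)\,\frac{\pi f(a)}{2^b}=\frac{2\pi\,y f(a)}{2^b}-\pi f(a).
\]
The inverse Fourier transform returns $(-1)^{f(a)}\ket{f(a)}$.
\end{proof}

\subsection{One layer with three ancillas}

For $n<176$ we use the simple circuit, which does not affect the asymptotic count. Otherwise, let $b\ge4$ be the power of two with $n/88<b\le n/44$. We implement the filter~\eqref{eq:filter} for a layer along bit $\ell$. Split the other $n-1$ register qubits into three groups:
\begin{itemize}
\item an address $a$ of $42b-2$ qubits;
\item a selector $\nu$ of $\log_2b$ qubits;
\item a block label of $r=n+1-42b-\log_2b\ge b+1$ qubits.
\end{itemize}
On a branch where the block label is known, its qubits can serve as clean workspace. This is the technique of conditionally clean ancillas~\cite{kg}.

For $h\in\{0,1\}^r$, let $\mathcal B_h$ be the set of upper labels of switches whose block label is $h$. For each $h$ we run the following round, with its own parameters $\theta$ and with ancillas $\mathsf G,\mathsf F,\mathsf S$ in $\ket0$.
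\begin{enumerate}
\item Flip $\mathsf G$ if the register label lies in $\mathcal B_h$. Add $h$ bitwise to the block qubits.
\item Apply $V(\theta)$, with $b+1$ of the block qubits as work qubits and with $\mathsf S$ borrowed. Controlled on $\mathsf G$, apply $Z$ to bit $\nu$ of $y$. Apply $V(\theta)^\dagger$.
\item Flip $\mathsf F$ if $\mathsf G=1$ and the block qubits are not all zero.
\item Controlled on $\mathsf F$, dephase the address and the selector and reset the block qubits, using $\mathsf S$ as before. Reset $\mathsf F$.
\item Undo step 1.
\end{enumerate}

Consider a label $i\notin\mathcal B_h$. Then $\mathsf G=0$, so $V$ and $V^\dagger$ cancel whatever the block qubits contain, and $\mathsf F$ stays $0$.

For $i\in\mathcal B_h$, the block qubits enter step 2 in $\ket0$. They leave it in
\[
V_a^\dagger Z_\nu V_a\ket0=c_i\ket0+\ket{\xi_i},\qquad \langle0|\xi_i\rangle=0,\qquad\|\xi_i\|^2=1-c_i^2.
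\]
The number $c_i=\bra0V_a^\dagger Z_\nu V_a\ket0$ is real and lies in $[-1,1]$ \emph{for every} $\theta$, because $V_a^\dagger Z_\nu V_a$ is Hermitian and unitary. Put $c_i=1$ outside $\mathcal B_h$.

The reset of $\mathsf F$ removes the coherence between its two branches. The branch $\mathsf F=0$ contributes $K\rho K$. On the branch $\mathsf F=1$, the pair $(a,\nu)$ identifies $i\in\mathcal B_h$, so step 4 leaves $\sum_i(1-c_i^2)\rho_{ii}\proj i$. On both branches, the block qubits are zero whenever $\mathsf G=1$. Step 5 therefore restores the labels and returns $\mathsf G$ to $\ket0$. The round is exactly $\mathcal F_c$.

Composing two filters multiplies their coefficients $c_i$, and the sets $\mathcal B_h$ partition the upper labels. The rounds together thus implement a layer of independent switches with probabilities $(1-c_i)/2$. This proves part (i) of Theorem~\ref{thm:main}. To obtain a prescribed setting, let bit $\nu$ of $f(a)$ be the setting of the corresponding switch and take $\theta$ from Lemma~\ref{lem:lookup}. Then $c_i=-1$ for the switches that are on and $c_i=1$ for the others. Hence every $\pp\in\{0,1\}^m$ is reached.

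It remains to count the gates. The set $\{i:i<M\}$ is a disjoint union of at most $n$ subcubes, and so is $\mathcal B_h$. Steps 1 and 5 therefore take $O(n^2)$ gates, as do all the other operations apart from $V$ and $V^\dagger$. Since $n<88b$, a round takes $O(2^{42b})$ gates. A layer takes
\[
2^r\,O(2^{42b})=O(2^n/b)=O(2^n/n)
\]
gates and parameters. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of the resource bounds}
\label{app:lower}

For an edge $e$, let $H_e$ be the observable of the distance matrix that equals $1$ on $e$ and $0$ elsewhere. Then $\Tr[\rho_\sigma H_e]=x_e(\sigma)$. A tour is determined by its $N$ edges, so
\begin{equation}
\prod_{e\in\tau}\Tr[\rho_\sigma H_e]=\delta_{\sigma\tau}\qquad\text{for all tours }\sigma,\tau.
\label{eq:delta}
\end{equation}
Parts (b) and (c) combine this identity with a dimension count, in the manner of Shoup and Smolensky~\cite{ss}.

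\paragraph{Part (a).}
The adjacency matrices of the directed tours span an affine space of dimension $N^2-3N+1$~\cite{gp}. They are linear images of density matrices, which span an affine space of dimension $d^2-1$. Thus $d^2\ge(N-1)(N-2)>(N-2)^2$, and $d\ge N-1$. If the observables commute, only the diagonal of $\rho_\sigma$ in a common eigenbasis matters. This gives $d-1\ge N^2-3N+1$.

\paragraph{Part (b).}
The left side of Eq.~\eqref{eq:delta} is a linear function of $\rho_\sigma^{\otimes N}$. Hence these $(N-1)!$ operators are linearly independent. For pure states, they are supported on the symmetric subspace. Therefore
\[
\Big(\frac N{2e}\Big)^{N}\le(N-1)!\le\binom{d+N-1}{N}^2\le\Big(\frac{e(d+N)}N\Big)^{2N}.
\]
The claim follows because $e\sqrt{2e}<7$.

\paragraph{Part (c).}
We may assume $q\le N$. Pad each circuit with identities so that it has exactly $g$ two-qubit channels. Absorb the one-qubit channels into these, keeping one for each untouched qubit. There are at most $q^{2g}$ layouts.

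For a fixed layout, the output state is multilinear in the entries of the Pauli transfer matrices of the channels. There are at most $256(g+q)$ such entries. The product in Eq.~\eqref{eq:delta} is then a polynomial in them, of degree at most $N$ in each variable. By Eq.~\eqref{eq:delta}, the polynomials of the tours prepared with this layout are linearly independent. Summing over the layouts,
\[
(N-1)!\le q^{2g}(N+1)^{256(g+q)}\le(N+1)^{258(g+q)}.
\]
Taking logarithms gives $g+q=\Omega(N)$.

\paragraph{Part (d), upper bound.}
For $d<4N$, use the encoding~\eqref{eq:tourstate} and Eq.~\eqref{eq:var}. Otherwise put $r=\lfloor d/(4N)\rfloor$ and $u=\lceil N/r\rceil$. Write each city as a pair $i=(i',i'')$, where $i'$ takes $r$ values and $i''$ takes $u$ values. In dimension $2r^2u\le4Nr\le d$, define
\begin{align*}
\ket{\psi_{ij}}&=\ket{i',j'}\otimes\big(\ket{0,i''}+\ket{1,j''}\big)/\sqrt2,\\
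H(D)&=N\sum_{i\ne j}D_{ij}\proj{i',j'}\otimes\big(\ket{0,i''}\bra{1,j''}+\text{h.c.}\big).
\end{align*}
Then $\bra{\psi_{ij}}H(D)\ket{\psi_{ij}}=ND_{ij}$ and $\|H(D)\ket{\psi_{ij}}\|^2\le N^2u$. The uniform mixture of the $\ket{\psi_{ij}}$ over the $N$ edges of a tour is thus an exact encoding. Its variance is at most $N^2u=O(N^4/d)$.

\paragraph{Part (d), lower bound.}
The idea is that the observables of many edges must be small after a normalization. A random sum of them is then also small, although some tour state gives it a large expectation.

\emph{Linearization.} Let $s_e=\pm1$ be independent uniform signs, let $D(s)_e=(1+s_e)/2$, and put $A_e=2\,\E[s_eH(D(s))]$. Then $\Tr[\rho_\sigma A_e]=x_e(\sigma)$. The variance in $\rho_\sigma$ is a positive semidefinite quadratic form on observables. Bessel's inequality therefore gives $\sum_e\operatorname{Var}_{\rho_\sigma}A_e\le4\mathcal V$. Setting $Q=\sum_eA_e^2$ and $\Gamma^2=4\mathcal V+N$, we obtain $\Tr[\rho_\sigma Q]\le\Gamma^2$ for every tour.

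\emph{Normalization.} Put $R=\mathbf1+Q/\Gamma^2$ and $B_e=R^{-1/2}A_eR^{-1/2}$. Since $R^{-1}\preceq\mathbf1$,
\[
\Tr[\rho_\sigma R]\le2,\qquad
\sum_eB_e^2\preceq R^{-1/2}QR^{-1/2}\preceq\Gamma^2\mathbf1,\qquad
\sum_e\|B_e\|^2\le d\,\Gamma^2.
\]
Fix disjoint sets $S,T$ of $\mu=\lfloor N/2\rfloor$ cities each. Call an edge $e\in S\times T$ \emph{light} if $\|B_e\|\le\beta$, where $\beta=\sqrt{2d}\,\Gamma/\mu$. At least $\mu^2/2$ edges are light. Let $B'_e=B_e$ for light edges and $B'_e=0$ for the others.

\emph{A random sum.} Let each $i\in S$ choose $J_i\in T$ uniformly and independently, and put
\[
\Xi=\sum_{i\in S}\big(B'_{iJ_i}-\E B'_{iJ_i}\big).
\]
The matrix Bernstein inequality~\cite[Theorem 6.1.1]{tropp} states that independent centred Hermitian $d\times d$ matrices $\Xi_i$, with $\|\Xi_i\|\le\Lambda$ and $\|\sum_i\E\Xi_i^2\|\le v$, satisfy
\[
\E\Big\|\sum_i\Xi_i\Big\|\le\sqrt{2v\ln(2d)}+\tfrac13\Lambda\ln(2d).
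\]
Here we may take $\Lambda=2\beta$ and $v=\Gamma^2/\mu$. Since $d\ge N-1\ge\mu$, we get
\begin{equation}
\E\|\Xi\|\le3\,\Gamma\sqrt d\,\ln(2d)/\mu.
\label{eq:bern}
\end{equation}

\emph{A tour with large expectation.} Let $Y$ count the cities of $T$ reached by at least one chosen light edge. If $g_j\le\mu$ light edges end at $j$, concavity gives
\[
\E Y=\sum_{j\in T}\big(1-(1-1/\mu)^{g_j}\big)\ge(1-1/e)\sum_{j\in T}g_j/\mu\ge0.3\,\mu.
\]
Keep one chosen light edge for each of these $Y$ cities. The kept edges are vertex-disjoint, so some tour $\sigma$ contains them all. That tour has at most $\mu$ edges in $S\times T$. Hence
\[
Y-1\le\sum_{i:\ (i,J_i)\text{ light}}x_{iJ_i}(\sigma)-\frac1\mu\sum_{e\text{ light}}x_e(\sigma)
=\Tr\big[\rho_\sigma R^{1/2}\,\Xi\,R^{1/2}\big]\le2\|\Xi\|.
\]
Taking expectations and using Eq.~\eqref{eq:bern}, we find for $N\ge8$
\[
4\mathcal V+N\ge\frac{\mu^2(0.3\,\mu-1)^2}{36\,d\,\ln^2(2d)}.
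\]
For $d\le N^2$, the right side is $\Omega\big(N^4/(d\log^2N)\big)$, which dominates $N$. This proves the lower bound. \qed

\end{document}
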